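\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\x}{\times}
\newcommand{\id}{\mathrm{id}}

\title{An Elementary Proof of Non-Squeezing for Contact Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chiu's theorem that $B_R\x\Sone$ cannot be squeezed into $B_r\x\Sone$ by a contact isotopy of $\R^{2n}\x\Sone$ when $1\leq\pi r^2<\pi R^2$. Using the classical action functional on trigonometric polynomials, we turn a squeezing into a self-map of a sphere that commutes with a group of prime order. The map has degree $0$, while its restriction to the fixed sphere has degree $1$, and this is impossible. No sheaves, holomorphic curves, generating functions or equivariant homology are needed.
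\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Contact Non-Squeezing at Large Scale}\mbox{}

Gromov's non-squeezing theorem \cite{Gr} has no direct counterpart in the contact space $\R^{2n+1}$, where dilations make every bounded set as small as we like. Eliashberg, Kim and Polterovich \cite{EKP} found that rigidity returns when the last coordinate is made periodic. Let $n\geq1$ and $\Sone=\R/\Z$. Write the points of $\R^{2n}=\CC^n$ as $x=\mathbf q+i\mathbf p$, and let $\langle\cdot,\cdot\rangle$ be the real inner product. We equip $\R^{2n}\x\Sone$ with the contact form
\[
\alpha=dz+\lambda,\qquad \lambda=\tfrac12\langle ix,dx\rangle=\tfrac12(\mathbf q\,d\mathbf p-\mathbf p\,d\mathbf q),
\]
and we write $B_R=\{|x|<R\}$.

\begin{defn}[\cite{EKP}]
An open set $U_1\subset\R^{2n}\x\Sone$ can be squeezed into an open set $U_2$ if some compactly supported contact isotopy $\Phi_s:\overline{U_1}\to\R^{2n}\x\Sone$, $0\leq s\leq1$, starts at the inclusion and satisfies $\Phi_1(\overline{U_1})\subset U_2$.
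\end{defn}

It is shown in \cite{EKP} that $B_R\x\Sone$ can be squeezed into every $B_r\x\Sone$ if $n\geq2$ and $\pi R^2<1$, and that no squeezing exists if $[\pi r^2,\pi R^2]$ contains an integer. The second statement was reproved by Sandon \cite{Sa} with generating functions, and by Albers and Merry \cite{AM} with Rabinowitz Floer homology. Chiu, following an idea of Tamarkin, removed the need for an integer between the two sizes. His theorem is the subject of this paper.

\begin{thm}[Chiu \cite{Ch}]\label{main}
If $1\leq\pi r^2<\pi R^2$, then $B_R\x\Sone$ cannot be squeezed into $B_r\x\Sone$.
\end{thm}

We know of three earlier proofs; see also the survey \cite{Ul}. Chiu's uses microlocal sheaf theory, and was developed further by Zhang \cite{Zh}. Fraser's \cite{Fr} uses cylindrical contact homology. The one closest to ours, and the most elementary of the three, is due to Fraser, Sandon and Zhang \cite{FSZ} and uses generating functions. Each of them constructs a $\Z/k\Z$-equivariant homology theory for domains, proves that it is invariant and functorial, and computes it for balls.

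\subsection{The Method and Its Sources}\mbox{}

We construct no invariant of domains. We work instead with a single path of functions $F_s$ on a fixed finite-dimensional vector space, and compare it with diagonal quadratic forms. The analysis consists of the Arzel\`a--Ascoli theorem and one ordinary differential equation. The topology consists of the Brouwer degree and a classical congruence for it. No earlier non-squeezing theorem is used.

In \textbf{Section \ref{hamiltonians}} we turn a squeezing into a path of homogeneous Hamiltonians $H_s$ on $\CC^{n+1}$, and find their orbits under a suitable boundary condition. In \textbf{Section \ref{deformation}} we define $F_s$ by restricting the action functional to trigonometric polynomials, and deform $\{F_0>0\}$ into $\{F_1>0\}$. In \textbf{Section \ref{proof}} we observe that the first set contains a sphere, while the second projects to a sphere of smaller dimension. The resulting map violates the degree congruence, which is proved in the \textbf{Appendix}.

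Several ideas are borrowed. The use of a cyclic symmetry of large prime order $k$, and the comparison of $k/\pi r^2$ with $k/\pi R^2$, are due to Tamarkin and Chiu \cite{Ch}. Our integers $k$ and $\ell$ are chosen as in \cite{Fr,FSZ}. Finite covers of $\R^{2n}\x\Sone$ are used in \cite{EKP,Fr}, and radial model Hamiltonians in \cite{Tr,Sa,FSZ}. The fact that conjugation preserves orbits which close up after an integer translation is the source of invariance in \cite{Sa,FSZ}, as it is here. Lifting contact dynamics to homogeneous Hamiltonians on a complex vector space, and following the topology of a cone such as $\{F_s>0\}$, is the idea behind Givental's nonlinear Maslov index \cite{Gi}. Fourier truncation of the action functional goes back to Rabinowitz \cite{Ra}, and Ekeland and Hofer \cite{EH} used the symmetry of this functional under time shifts to obstruct symplectic embeddings. Our contribution is a way of combining these ideas that reduces Theorem \ref{main} to a computation of degrees.

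The earlier proofs give more than Theorem \ref{main}. They provide invariants of general domains, and Fraser's also excludes compactly supported contactomorphisms that are not assumed isotopic to the identity. We do not recover these additional results.

\section{Homogeneous Hamiltonians}\label{hamiltonians}

\subsection{Normalizing the Squeezing}\mbox{}

From now until the end of Section \ref{proof} we assume, for a contradiction, that $1\leq\pi r^2<\pi R^2$ and that $\Phi_s$ squeezes $B_R\x\Sone$ into $B_r\x\Sone$.

We may take $\Phi_s$ to be a compactly supported contact isotopy of all of $\R^{2n}\x\Sone$. Indeed, choose $R'\in(r,R)$ and a smooth function $\chi$, compactly supported in $B_R\x\Sone$ and equal to $1$ near $\overline{B_{R'}}\x\Sone$. Multiply the contact Hamiltonian of $\Phi_s$ by $\chi\circ\Phi_s^{-1}$, extend it by zero, and replace $R$ by $R'$. After a reparametrization we may also assume that $\Phi_s=\id$ for $s\leq\frac12$.

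Choose an odd prime $k$ so large that the open interval $(k/\pi R^2,\,k/\pi r^2)$ contains an integer $\ell$. Since $\pi r^2\geq1$,
\begin{equation}\label{lk}
0<\ell<k.
\end{equation}
Enlarging $r$ if necessary, we arrange that $a=\pi r^2$ and $b=\pi R^2$ satisfy
\begin{equation}\label{ab}
\frac kb<\ell<\frac ka<\ell+1.
\end{equation}

Fix $a'$ with $a<a'<k/\ell$. By rounding the corner of $\max(1-y/a,0)$, choose a smooth convex function $h:[0,\infty)\to[0,1]$ with
\[
h(y)=1-y/a\ \text{ near }y=0,\qquad h(y)=0\ \text{ for }y\geq a'.
\]
Convexity gives $h(y)\geq1-y/a$ and $-1/a\leq h'(y)\leq0$ for all $y$. Write $\Phi_s^*\alpha=g_s\alpha$ with $g_s>0$, and put
\[
K(x,z)=h(\pi|x|^2),\qquad K_s=\frac{K\circ\Phi_s}{g_s}.
\]
The functions $K_s$ are nonnegative and are supported in a common compact set. Since $K>0$ on $B_r\x\Sone$, the squeezing assumption gives $K_1>0$ on the compact set $\overline{B_R}\x\Sone$. Hence there is a constant $C>1$ such that
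\begin{equation}\label{squeeze}
CK_1(x,z)\geq1-\pi|x|^2/b\qquad\text{on }\R^{2n}\x\Sone.
\end{equation}
Finally, put $c_s=kC^s$ and fix an integer $m>kC\max_{s,x,z}K_s(x,z)$. As $\max K_0=1$, we have
\begin{equation}\label{cs}
k=c_0<c_s<m\qquad\text{for }0<s\leq1.
\end{equation}

\subsection{Lifting the Isotopy}\mbox{}

Consider the $m$-fold cover $\CC^n\x\R/m\Z$ and its symplectization, with extra coordinate $\zeta>0$. The formulas
\[
u=\sqrt\zeta\,x,\qquad w=\sqrt{m\zeta/\pi}\;e^{2\pi iz/m}
\]
identify the symplectization with $\{(u,w)\in\CC^n\x\CC:w\neq0\}$. They identify $\zeta\alpha$ with the standard Liouville form $\frac12\langle iu,du\rangle+\frac12\langle iw,dw\rangle$, and the deck transformation $z\mapsto z+1$ with the unitary map
\[
T(u,w)=(u,e^{2\pi i/m}w).
\]
Let $\widetilde\Phi_s$ be the lift of $\Phi_s$ to the cover with $\widetilde\Phi_0=\id$. Then
\[
\Psi_s(x,z,\zeta)=\bigl(\widetilde\Phi_s(x,z),\ \zeta/g_s(x,z)\bigr)
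\]
preserves $\zeta\alpha$, so it is a symplectomorphism of $\{w\neq0\}$. It commutes with $T$. Define $H_s:\CC^{n+1}\to\R$ by
\[
H_s=c_s\zeta K_s=(c_s\zeta K)\circ\Psi_s\ \text{ on }\{w\neq0\},\qquad H_s=0\ \text{ on }\{w=0\}.
\]
This function is $T$-invariant and positively homogeneous of degree $2$.

\begin{lem}\label{H}
There is $\delta>0$ such that the following hold for all $s\in[0,1]$.
\begin{enumerate}
\item[(i)] $H_s=0$ where $|w|<\delta|u|$.
\item[(ii)] If $s\leq\frac12$, then $H_s=\pi c_s\bigl(|w|^2/m-|u|^2/a\bigr)$ where $|u|<\delta|w|$.
\item[(iii)] Everywhere, $H_s\leq\pi|w|^2$, $\ H_0\leq\pi k|w|^2/m$, and $H_1\geq\pi k\bigl(|w|^2/m-|u|^2/b\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\zeta=\pi|w|^2/m$ and $\pi|x|^2=m|u|^2/|w|^2$. So (i) holds because $K_s=0$ for large $|x|$, and (ii) holds because $K_s=1-\pi|x|^2/a$ for small $|x|$ and $s\leq\frac12$. The inequalities in (iii) follow from $c_sK_s\leq m$, from $K_0\leq1$, and from \eqref{squeeze}, respectively.
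\end{proof}

By (i), $H_s(u,w)$ is smooth on $[0,1]\x(\CC^{n+1}\setminus\{0\})$. By homogeneity, $H_s$ and $\partial_sH_s$ are therefore $C^1$ on $[0,1]\x\CC^{n+1}$, and their gradients in $(u,w)$ vanish at the origin and are Lipschitz, uniformly in $s$.

\subsection{Twisted Orbits}\mbox{}

\begin{defn}
A twisted loop is a continuous map $\gamma=(u,w):\R\to\CC^{n+1}$ such that $\gamma(t+1)=T^k\gamma(t)$ for all $t$. It is a twisted orbit of $H_s$ if it solves Hamilton's equation $\dot\gamma=i\nabla H_s(\gamma)$.
\end{defn}

\begin{lem}\label{orbits}
Let $\gamma=(u,w)$ be a twisted orbit of $H_s$ that is not identically zero. Then $\gamma$ vanishes nowhere. Moreover, either $w\equiv0$, or else $u\equiv0$ and $s=0$.
\end{lem}

\begin{proof}
The Lipschitz vector field $i\nabla H_s$ vanishes on $\{w=0\}$, so an orbit that meets this set is constant. It remains to treat an orbit in $\{w\neq0\}$. In this case $\Psi_s\circ\gamma=(\tilde u,\tilde w)$ is a twisted orbit of $c_s\zeta h(\pi|u|^2/\zeta)$, where $\zeta=\pi|w|^2/m$. With $y=m|\tilde u|^2/|\tilde w|^2$, Hamilton's equations read
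\[
\dot{\tilde u}=-2\pi i\rho\,\tilde u,\qquad \dot{\tilde w}=\frac{2\pi i\beta}{m}\,\tilde w,\qquad\text{where }\ \rho=-c_sh'(y),\quad\beta=c_s\bigl(h(y)-yh'(y)\bigr).
\]
Thus $y$, $\rho$ and $\beta$ are constant along the orbit. The affine function $L(\eta)=\beta-\rho\eta$ is the tangent line to $c_sh$ at $y$, so $L\leq c_sh$. In particular $0\leq\beta=L(0)\leq c_s<m$. The boundary condition on $\tilde w$ says that $\beta\in k+m\Z$, and hence $\beta=k$.

Next, $L(a')\leq c_sh(a')=0$, while
\[
L(a)=c_s\bigl(h(y)+h'(y)(a-y)\bigr)\geq0.
\]
For $y\geq a$ this holds because both summands are nonnegative. For $y<a$ it follows from $h(y)\geq1-y/a$ and $h'(y)\geq-1/a$. Therefore
\[
\ell<k/a'\leq\rho\leq k/a<\ell+1.
\]
Since $\rho$ is not an integer, the condition $\tilde u(1)=\tilde u(0)$ forces $\tilde u\equiv0$. Then $y=0$ and $k=\beta=c_s$, so $s=0$ by \eqref{cs}. Finally $\Psi_0=\id$, so $u\equiv0$.
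\end{proof}

\section{Construction of the Deformation}\label{deformation}

\subsection{The Action Functional and the Cyclic Action}\mbox{}

For an integer $N\geq2$, let $E_N$ be the finite-dimensional space of twisted loops
\[
\gamma(t)=\sum_{|j|\leq N}e^{2\pi ijt}\bigl(u_j,\ e^{2\pi ikt/m}w_j\bigr),\qquad u_j\in\CC^n,\ w_j\in\CC.
\]
We regard it as a subspace of $L^2([0,1],\CC^{n+1})$, so that $\|\gamma\|^2=\sum(|u_j|^2+|w_j|^2)$. The orthogonal projections $P_N$ onto $E_N$ converge strongly to the identity. The operator $-i\,d/dt$ preserves $E_N$ and is symmetric on it. Define $F_s:E_N\to\R$ by
\[
F_s(\gamma)=\int_0^1\Bigl(\tfrac12\langle-i\dot\gamma,\gamma\rangle-H_s(\gamma)+\frac\pi N|u|^2\Bigr)dt.
\]
This is the usual action functional, plus a small term whose purpose is to remove the constant orbits in $\{w=0\}$. It is positively homogeneous of degree $2$ and $C^1$ in $(s,\gamma)$, with
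\begin{equation}\label{grad}
\nabla F_s(\gamma)=-i\dot\gamma-P_N\nabla H_s(\gamma)+\frac{2\pi}N(u,0).
\end{equation}
Both $\nabla F_s$ and $\partial_sF_s$ are locally Lipschitz in $\gamma$, uniformly in $s$.

The group $G=\Z/k\Z$ acts unitarily on $E_N$, with generator
\[
(\sigma\gamma)(t)=T^{-1}\gamma(t+1/k),\qquad\text{that is,}\qquad (u_j,w_j)\mapsto e^{2\pi ij/k}(u_j,w_j).
\]
Since $H_s$ is $T$-invariant, the integrand defining $F_s$ is $1$-periodic in $t$, and $\sigma$ only shifts it. Hence $F_s$ is $G$-invariant.

For real numbers $\mu$ and $\nu$, consider the diagonal quadratic form
\[
Q_{\mu,\nu}(\gamma)=\pi\sum_{|j|\leq N}\Bigl(\bigl(j+\mu+\tfrac1N\bigr)|u_j|^2+(j+\nu)|w_j|^2\Bigr).
\]
It is nondegenerate if neither $\mu+\frac1N$ nor $\nu$ is an integer. We have $F_s(\gamma)=Q_{0,k/m}(\gamma)-\int_0^1H_s(\gamma)\,dt$, so Lemma \ref{H} translates into the following.

\begin{lem}\label{F}
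For all $s\in[0,1]$ we have:
\begin{enumerate}
\item[(i)] $F_s=Q_{0,\,k/m}$ on the open set of loops with $|w(t)|<\delta|u(t)|$ for all $t$.
\item[(ii)] If $s\leq\frac12$, then $F_s=Q_{c_s/a,\,(k-c_s)/m}$ on the open set of loops with $|u(t)|<\delta|w(t)|$ for all $t$.
\item[(iii)] On all of $E_N$, $\ F_s\geq Q_{0,\,k/m-1}$, $\ F_0\geq Q_{0,0}$, and $F_1\leq Q_{k/b,\,0}$.\qed
\end{enumerate}
\end{lem}

\subsection{Absence of Critical Points}\mbox{}

\begin{prop}\label{nocrit}
If $N$ is large enough, then $\nabla F_s(\gamma)\neq0$ for all $s\in(0,1]$ and all $\gamma\in E_N\setminus\{0\}$.
\end{prop}

\begin{proof}
Suppose not. Then for infinitely many $N$ there are $s_N\in(0,1]$ and a nonzero critical point $\gamma_N\in E_N$ of $F_{s_N}$. By homogeneity we may take $\|\gamma_N\|=1$. Since $|\nabla H_s(u,w)|\leq\mathrm{const}\cdot|(u,w)|$, equation \eqref{grad} bounds $\|\dot\gamma_N\|$ independently of $N$. So the $\gamma_N$ are equicontinuous and uniformly bounded. By the Arzel\`a--Ascoli theorem, along a subsequence we have $s_N\to s\in[0,1]$ and $\gamma_N\to\gamma$ uniformly, where $\gamma=(u,w)$ is a twisted loop with $\|\gamma\|=1$. Then $P_N\nabla H_{s_N}(\gamma_N)\to\nabla H_s(\gamma)$ in $L^2$, and \eqref{grad} gives $\dot\gamma_N\to i\nabla H_s(\gamma)$ in $L^2$. Integrating, we see that $\gamma$ is a twisted orbit of $H_s$. By Lemma \ref{orbits} it vanishes nowhere, and there are two cases.

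If $w\equiv0$, then for large $N$ the loop $\gamma_N$ lies in the open set of Lemma \ref{F}(i). The quadratic form there is nondegenerate, because $1/N$ and $k/m$ lie in $(0,1)$.

If $u\equiv0$ and $s=0$, then for large $N$ we have $s_N\leq\frac12$, and $\gamma_N$ lies in the open set of Lemma \ref{F}(ii). The quadratic form there is also nondegenerate for large $N$. Indeed $c_{s_N}/a+1/N$ tends to $k/a\notin\Z$, and $(k-c_{s_N})/m\in(-1,0)$ by \eqref{cs}, since $s_N>0$.

In both cases $\gamma_N$ is a nonzero critical point of a nondegenerate quadratic form, which is absurd.
\end{proof}

We now fix $N\geq k$ so large that Proposition \ref{nocrit} holds and
\begin{equation}\label{N}
\frac kb+\frac1N<\ell.
\end{equation}
This is possible by \eqref{ab}. We write $E=E_N$.

\subsection{Deforming the Positive Cone}\mbox{}

\begin{prop}\label{flow}
Let $\Omega=\{(s,\gamma)\in[0,1]\x E:F_s(\gamma)>0\}$. There is a continuous map $\Omega\to E$, written $(s,\gamma)\mapsto\phi_s(\gamma)$, such that
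\[
F_1(\phi_s(\gamma))=F_s(\gamma),\qquad\phi_s(\sigma\gamma)=\sigma\phi_s(\gamma),\qquad\phi_1(\gamma)=\gamma.
\]
\end{prop}

\begin{proof}
Euler's identity $\langle\nabla F_s(\gamma),\gamma\rangle=2F_s(\gamma)$ shows that $\nabla F_s\neq0$ on $\Omega$, even for $s=0$. So the time-dependent vector field
\[
X_s=-\,\partial_sF_s\,\frac{\nabla F_s}{\|\nabla F_s\|^2}
\]
is defined on $\Omega$. It is continuous, locally Lipschitz in $\gamma$, and $G$-equivariant. Along a solution of $d\gamma/ds=X_s(\gamma)$, the value $F_s(\gamma)$ is constant by the chain rule.

A solution starting at a point of $\Omega$ at a time less than $1$ exists at least until some later time $s_1>0$. By Proposition \ref{nocrit}, $\|\nabla F_s(\gamma)\|$ has a positive lower bound on the compact set $[s_1,1]\x\{\|\gamma\|=1\}$. By homogeneity, $\|X_s(\gamma)\|\leq\mathrm{const}\cdot\|\gamma\|$ for $s\geq s_1$. Hence the solution stays bounded. As $F_s$ keeps a fixed positive value along it, it stays in a compact subset of $\Omega$, and so it extends to time $1$.

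Let $\phi_s(\gamma)$ be the value at time $1$ of the solution that equals $\gamma$ at time $s$. The stated properties follow from uniqueness and from continuous dependence on initial conditions.
\end{proof}

\section{Proof of Non-Squeezability}\label{proof}

Consider the $G$-invariant complex subspaces
\[
V=\{\gamma\in E:\ u_j=0\text{ for }j<-\ell,\ \ w_j=0\text{ for }j\leq0\},\qquad W=\{\gamma\in V:\ u_{-\ell}=0\}.
\]
Since $N\geq\ell$, we have $W\neq V$. Let $\Pi:E\to W$ be the orthogonal projection, which commutes with $G$. A loop is fixed by $G$ exactly when its coefficients vanish for all $j\notin k\Z$. By \eqref{lk}, none of $-\ell,\dots,-1$ is a multiple of $k$. So the fixed subspace $V^G$ satisfies
\begin{equation}\label{fixed}
V^G\subset\{\gamma\in V:\ u_j=0\text{ for }j<0\}\subset W.
\end{equation}
It is nonzero, as it contains the constant loops $(u_0,0)$.

Let $\gamma_*(t)=(0,e^{2\pi ikt/m})$ be the loop with $w_0=1$ and all other coefficients zero. It is fixed by $G$. The forms $Q_{\mu,0}$ do not involve $w_0$, so adding a multiple of $\gamma_*$ does not change their values.

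\begin{lem}\label{signs}
The following hold.
\begin{enumerate}
\item[(i)] $F_0(\gamma_*+v)>0$ for all sufficiently small $v\in V\setminus\{0\}$.
\item[(ii)] If $F_1(\gamma)>0$, then $\Pi\gamma\neq0$.
\item[(iii)] If $v\in V^G\setminus\{0\}$, then $F_0(\tau\gamma_*+v)>0$ and $F_s(v)>0$ for all $\tau,s\in[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For small $v$, Lemma \ref{F}(ii) gives $F_0(\gamma_*+v)=Q_{k/a,\,0}(v)$. This form is positive definite on $V$ because $k/a>\ell$.

(ii) If $\Pi\gamma=0$, then $\gamma$ involves only the $u_j$ with $j\leq-\ell$ and the $w_j$ with $j\leq0$. By Lemma \ref{F}(iii) and \eqref{N}, $F_1(\gamma)\leq Q_{k/b,\,0}(\gamma)\leq0$.

(iii) By \eqref{fixed}, $v$ involves only the $u_j$ with $j\geq0$ and the $w_j$ with $j\geq1$. So Lemma \ref{F}(iii) gives $F_0(\tau\gamma_*+v)\geq Q_{0,0}(v)>0$ and $F_s(v)\geq Q_{0,\,k/m-1}(v)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
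Let $\Sigma=\{v\in V:\|v\|=\varepsilon\}$, with $\varepsilon>0$ so small that Lemma \ref{signs}(i) applies on $\Sigma$. By Lemma \ref{signs}(ii), there is a continuous $G$-equivariant map
\[
\kappa:\{F_1>0\}\to\Sigma\cap W,\qquad\kappa(\gamma)=\varepsilon\,\frac{\Pi\gamma}{\|\Pi\gamma\|}.
\]
Together with Proposition \ref{flow}, it yields a continuous $G$-equivariant map
\[
f:\Sigma\to\Sigma,\qquad f(v)=\kappa\bigl(\phi_0(\gamma_*+v)\bigr).
\]
The image of $f$ lies in the proper subspace $W$ of $V$. So $f$ is not surjective, and $\deg f=0$.

Now consider the restriction $f^G$ of $f$ to the fixed sphere $\Sigma^G=\Sigma\cap V^G$. By Lemma \ref{signs}(iii), the maps
\[
v\mapsto\kappa\bigl(\phi_0(\tau\gamma_*+v)\bigr)\quad(\tau\text{ from }1\text{ to }0),\qquad
v\mapsto\kappa\bigl(\phi_s(v)\bigr)\quad(s\text{ from }0\text{ to }1)
\]
are defined on $\Sigma^G$, and by equivariance they take values in $\Sigma^G$. One after the other, they form a homotopy from $f^G$ to $\kappa|_{\Sigma^G}$. The latter is the identity, because $V^G\subset W$. Hence $\deg f^G=1$.

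Proposition \ref{degree} below now gives $0\equiv1\pmod k$. This contradiction shows that the squeezing does not exist.
\end{proof}

\begin{rmk}
The hypothesis $\pi r^2\geq1$ was used only to obtain $\ell<k$, and that inequality was used only in \eqref{fixed}. If $\pi R^2<1$, then $\ell>k$, so $V^G$ contains the mode $u_{-k}$ and the proof of Lemma \ref{signs}(iii) breaks down. This is consistent with the squeezing theorem of \cite{EKP}.
\end{rmk}

\section{Appendix}\label{appendix}

The following congruence is classical; see \cite{tD} for the general theory. We derive it from the cellular approximation theorem and the Hopf trace formula \cite[Theorem 4.8 and Section 2.C]{Ha}. The trace formula says that, for a cellular self-map of a finite complex, the alternating sum of the traces on cellular chains equals the alternating sum of the traces on rational homology. For a self-map $f$ of an odd-dimensional sphere, the latter sum is $1-\deg f$.

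\begin{prop}\label{degree}
Let $k$ be an odd prime, and let $G=\Z/k\Z$ act unitarily on a finite-dimensional complex vector space $V$ with $V^G\neq0$. Let $\Sigma\subset V$ be a sphere centered at the origin. If $f:\Sigma\to\Sigma$ is continuous and $G$-equivariant, and $f^G:\Sigma^G\to\Sigma^G$ is its restriction to the fixed sphere, then
\[
\deg f\equiv\deg f^G\pmod k.
\]
\end{prop}

\begin{proof}
Split $V$ into orthogonal invariant complex lines. Then $\Sigma$ is the join of the circles in these lines, and $G$ rotates each circle by multiples of $2\pi/k$. Subdivide each circle as a regular $k$-gon. The join is an invariant triangulation of $\Sigma$, with $\Sigma^G$ as a subcomplex. Since $k$ is prime, the simplices not contained in $\Sigma^G$ fall into orbits of size $k$.

We may assume that $f$ is cellular. To arrange this by an equivariant homotopy, first apply cellular approximation to $f^G$. Then extend the homotopy over the remaining simplices by induction on dimension, applying cellular approximation to one simplex in each orbit and carrying the result to the others by $G$.

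The chain map of $f$ commutes with $G$. So the coefficient with which a simplex occurs in its own image is constant along each orbit, and the simplices outside $\Sigma^G$ contribute a multiple of $k$ to the alternating sum of traces. Both $\Sigma$ and $\Sigma^G$ have odd dimension, so the trace formula gives $1-\deg f\equiv1-\deg f^G\pmod k$.
\end{proof}

\end{document}
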